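# A spectral criterion for the curse of dimensionality in the integration of $C^k$ functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when integration of functions with bounded directional derivatives suffers from the curse of dimensionality. The result holds for every finite smoothness and every sequence of convex bodies, and the criterion involves only the derivative bounds and the covariance spectrum. It closes a gap left by Hinrichs, Novak, Ullrich and Woźniakowski, which was open even for the cube. We also prove Novak's conjectured lower bound $c\,n^{-2/d}$ for arbitrary domains.

## 1. The problem and the results

Let $D\subset\mathbb R^d$ be open and let $\mu$ be a probability measure on $D$. If $D$ has volume one and no measure is specified, $\mu$ is Lebesgue measure. Fix an integer $k\ge0$ and positive numbers $L_0,\dots,L_k$, which may depend on $d$. Consider the class
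$$F=\{f\in C^k(D):\ |f|\le1,\ \operatorname{Lip}f^{(j)}\le L_j\ \text{ for }0\le j\le k\}.$$
Distances are Euclidean, and $f^{(j)}(x)$ carries its norm as a $j$-linear form.

Let $e(n)$ be the least worst-case error for $\int f\,d\mu$ on $F$ among deterministic algorithms using $n$ function values in $D$. Put $n(\varepsilon)=\min\{n:e(n)\le\varepsilon\}$. The *curse of dimensionality* holds if there are $\varepsilon,c,\gamma>0$ with $n(\varepsilon)\ge c(1+\gamma)^d$ for infinitely many $d$.

### Previous results

Hinrichs, Novak, Ullrich and Woźniakowski [1] proved the curse on cubes, and on volume-one convex sets of small radius, under the condition
$$\limsup_{d\to\infty}\ \min\{\sqrt d\,L_0,\ dL_1,\dots,dL_k\}>0. \tag{C}$$
(The formulation with a minimum follows a correction in [2].) They excluded the curse if $d^{(j+1)/2}L_j\to0$ for some $j$. As they point out, these conditions match only for $j\in\{0,1\}$.

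Hinrichs, Prochno and Ullrich [2] extended the characterization for $k=1$ to $\ell_p$-balls with $p\ge2$ and to certain $\psi_2$-bodies. Novak's survey [3, §4] lists $p<2$ as open. It also conjectures that $e(n)\ge c\,n^{-2/d}$ for $C^2$ functions with $L_0=d^{-1/2}$ and $L_1=d^{-1}$, on every open set of volume one, with an absolute constant $c$.

Recently Sengelen Sevim proved the curse for functions on the cube whose partial derivatives are all bounded by one; see [4]. That result concerns a different class and does not decide these questions.

### New results

Put
$$\lambda_d=\min\Big\{\sqrt d\,L_0,\ \min_{1\le j\le k}(dL_j)^{1/(j+1)}\Big\}.$$
A *positive rule* is a formula $\sum_i w_if(x_i)$ with $w_i\ge0$ and $x_i\in D$.

**Theorem 1.** For each $d$, let $\mu_d$ be a probability measure with a log-concave density on an open convex set $D_d\subset\mathbb R^d$. Let $\Sigma_d$ be its covariance matrix, and put
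$$H_d=\frac1d\log\det(I+\lambda_d^2\Sigma_d).$$
The curse of dimensionality holds if and only if $\limsup H_d>0$. If $H_d\to0$, then every fixed accuracy is achieved by positive rules with $e^{o(d)}$ nodes.

**Corollary 2.** Let the $D_d$ be convex sets of volume one. Suppose that the ratio of the arithmetic to the geometric mean of the eigenvalues of $\Sigma_d$ is bounded. Then, for every $k$, the curse holds if and only if (C) holds. This covers cubes, $\ell_p$-balls for $1\le p\le\infty$, all isotropic convex bodies, and all volume-one convex bodies of radius $O(\sqrt d)$.

**Theorem 3.** For every open $D$ of volume one and every $n\ge1$,
$$e(n)\ge c_k\min\Big\{1,\ \sqrt d\,L_0\,n^{-1/d},\ \min_{1\le j\le k}dL_j\,n^{-(j+1)/d}\Big\},$$
where $c_k>0$ depends only on $k$. The bound remains true for $F\cap C^{k+1}(D)$. In particular, Novak's conjecture holds.

For $\ell_p$-balls, including the nonconvex ones, we also obtain an explicit upper bound.

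**Theorem 4.** Let $D$ be the open $\ell_p$-ball of volume one, $0<p\le\infty$. Let $j\ge1$, $d\ge2$ and $1\le m\le d$. There is a positive rule with at most $(d/m+4)^{jm}$ nodes whose error, for $|f|\le1$ and $\operatorname{Lip}f^{(j)}\le L$, is at most
$$C_{p,j}\Big(dL\,(d/m)^{(j-1)/2}+\big(L^{1/(j+1)}+d^{-1/2}\big)\log d\Big).$$

Thus at the scale $L_j=d^{-(j+1)/2}$, $j\ge2$, where the upper bound of [1] stops, polynomially many nodes in $d$ suffice for each fixed $\varepsilon$.

### Method

We start from the method of Juhos and Prochno [5] for intersections of $p$-ellipsoids. They represent the uniform distribution by independent variables, apply a Lindeberg theorem when no variable dominates, and locate the threshold through the spectral flatness of the semi-axes. The hypothesis of Corollary 2 is a flatness condition of this kind.

We use the same scheme to construct cubature rules, replacing blocks of independent variables by distributions with few atoms. For $\ell_p$-balls we use the same representation as [5] (Section 3). For general convex bodies we construct a substitute (Sections 4 and 5). Blockwise replacement with limited independence is an idea from pseudorandomness; see Meka and Zuckerman [6].

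### Conventions

The letters $G,G'$ denote independent standard Gaussian vectors in $\mathbb R^d$.

Suppose that $j\ge1$, $|f|\le1$, $\operatorname{Lip}f^{(j)}\le L$ and $[x,v]\subset D$. Let $P_x$ be the Taylor polynomial of $f$ of degree $j$ at $x$. Then
$$|f(v)-P_x(v)|\le L|v-x|^{j+1}, \tag{1}$$
$$|f(x+s(v-x))-f(x)|\le4j^2s\big(1+L^{1/(j+1)}|v-x|\big),\qquad 0\le s\le1. \tag{2}$$
To prove (2), parametrize the segment by $[0,1]$. Each point lies in a subinterval of length $\min\{1,L^{-1/(j+1)}|v-x|^{-1}\}$, on which the Taylor polynomial at that point is bounded by $2$. Markov's inequality for polynomials then bounds the derivative at that point.

We also use the Carathéodory–Richter theorem [7]. Given a probability measure and an $N$-dimensional space of integrable functions containing the constants, some probability measure with at most $N$ atoms has the same integrals on that space.

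## 2. Lower bounds

The smooth test functions in [1, 2] vanish on the convex hull of the nodes. We avoid the convex hull by combining Lasry–Lions regularization [8] with convolution as in [1].

**Lemma 5.** Let $\mathcal P\subset\mathbb R^d$ be finite and nonempty, $R>0$ and $k\ge1$. There is $f\in C^{k+1}(\mathbb R^d)$ with $0\le f\le1$ such that $f=0$ on $\mathcal P$, $f(x)=1$ whenever $\operatorname{dist}(x,\mathcal P)\ge R\sqrt d$, and
$$\operatorname{Lip}f\le\frac9{R\sqrt d},\qquad \operatorname{Lip}f^{(j)}\le\frac{36(3\pi k)^{j-1}}{dR^{j+1}}\quad(1\le j\le k).$$

*Proof.* Put $\rho=R\sqrt d/3$, and let $N$ be the closed $\rho$-neighbourhood of $\mathcal P$. Define
$$v(z)=\min\{1,\operatorname{dist}(z,N)^2/\rho^2\},\qquad g(x)=\sup_z\big[v(z)-2|x-z|^2/\rho^2\big].$$
Then $v\le g\le1$, and $g=0$ on $N$.

The function $g(x)+2|x|^2/\rho^2$ is a supremum of affine functions, so it is convex. The function $v(z)-|z|^2/\rho^2$ is an infimum of concave functions, so it is concave. Hence
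$$g(x)-2|x|^2/\rho^2=\sup_z\big[v(z)-|z|^2/\rho^2-|z-2x|^2/\rho^2\big]$$
is concave, because the bracket is jointly concave in $(x,z)$. It follows that $g\in C^1$ and $\operatorname{Lip}\nabla g\le M:=4/\rho^2$. Moreover,
$$0\le g(x-\nabla g(x)/M)\le1-|\nabla g(x)|^2/(2M),$$
so $|\nabla g|\le\sqrt8/\rho$.

Put $r=R/(3k)$. Let $\kappa$ be the $C^1$ probability density equal to $\prod_i r^{-1}\cos^2(\pi x_i/2r)$ on $[-r,r]^d$ and zero elsewhere. Under $\kappa$, the variables $\partial_i\log\kappa$ are independent and centred, with variance $\pi^2/r^2$. Thus $\|\partial_u\kappa\|_{L^1}\le\pi/r$ for every unit vector $u$.

Take $f=g*\kappa^{*k}$. The kernel is supported in the ball of radius $kr\sqrt d=\rho$, which gives the stated values of $f$. Also $\operatorname{Lip}f\le\operatorname{Lip}g$. Placing one derivative on $g$ and the others on distinct copies of $\kappa$ shows that $f\in C^{k+1}$ and $\operatorname{Lip}f^{(j)}\le M(\pi/r)^{j-1}$. ∎

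Apply the lemma to the nodes that an algorithm uses on the zero function. (If $k=0$, use the lemma with $k=1$.) The algorithm cannot distinguish a multiple of $f$ from its negative. Therefore
$$e(n)\ge c_k\min\Big\{1,\sqrt d\,L_0R,\min_{1\le j\le k}dL_jR^{j+1}\Big\}\Big(1-n\sup_x\mu\{y:|y-x|\le R\sqrt d\}\Big). \tag{3}$$

**Proof of Theorem 3.** A ball of radius $R\sqrt d$ has volume at most $(R\sqrt{2\pi e})^d$. Take $R=n^{-1/d}/(2\sqrt{2\pi e})$ in (3). ∎

**Proof of the lower bound in Theorem 1.** We use the slicing theorem of Klartag and Lehec [9] in its standard form for densities. It says that a log-concave probability density on $\mathbb R^m$ with covariance $S$ is at most $C_0^m(\det S)^{-1/2}$, where $C_0$ is absolute.

Choose $\tau>0$ such that $H_d\ge4\tau^2$ for infinitely many $d$, and consider such a $d$. Write $\lambda=\lambda_d$, let $\sigma_i^2$ be the eigenvalues of $\Sigma_d$, and put $r=\tau/(\sqrt{2\pi}\,C_0\lambda)$.

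Project $X\sim\mu_d$ onto the span of the eigenvectors with $\lambda\sigma_i>\tau$. The projection is log-concave, so for every $x$,
$$\mathbb E\,e^{-|X-x|^2/(2r^2)}\le\prod_{i:\ \lambda\sigma_i>\tau}\frac{\tau}{\lambda\sigma_i}\le(1+\tau^2)^{d/2}e^{-dH_d/2}.$$
The second inequality uses $1+u^2\le(1+\tau^2)\max\{1,u^2/\tau^2\}$. With $R=\tau r$, Markov's inequality gives
$$\mathbb P(|X-x|\le R\sqrt d)\le e^{\tau^2d-dH_d/2}\le e^{-\tau^2d}.$$
The minimum in (3) is at least $\min\{1,\lambda R\}^{k+1}$, and $\lambda R$ does not depend on $d$. Hence $e(n)\ge c(1-ne^{-\tau^2d})$, which proves the curse. ∎

## 3. Proof of Theorem 4

Constants in this section depend on $p$ and $j$. We may assume that $d$ is large and $L\le1$, since otherwise the bound is trivial. First let $p<\infty$.

**Passing to independent coordinates.** Write $D=\{\|x\|_p<r\}$, where $r\asymp d^{1/p}$. Let $g$ have independent coordinates with density proportional to $e^{-|t|^p/p}$, so that $\mathbb E|g_i|^p=1$. Let $U$ be independent of $g$ and uniform on $[0,1]$. By the representation of Schechtman–Zinn and Rachev–Rüschendorf (see [5]),
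$$X=rU^{1/d}g/\|g\|_p$$
is uniform on $D$.

Put $\Delta=\sqrt d\log d$ and $a=r/(d+2\Delta)^{1/p}\asymp1$. With probability $1-O(1/d)$ we have $|\|g\|_p^p-d|\le\Delta$ and $U\ge1/d$. On this event, $X$ and $ag$ lie in $D$ on the same ray, and their lengths have ratio $1+O(\Delta/d)$. Apply (2) with $x$ the longer vector and $v=0$. Extending $f$ by zero outside $D$, we obtain
$$|\mathbb Ef(X)-\mathbb Ef(ag)|\le C\big(d^{-1/2}+L^{1/(j+1)}\big)\log d. \tag{4}$$

**Replacing blocks.** Split the coordinates into $m$ blocks of size at most $b=\lceil d/m\rceil$. In each block choose a discrete law that matches the law of $g$ on all polynomials of degree at most $j$, on $|y|^{j+1}$, and on $\exp(s\|y\|_p^p)$. Here $s=c\Delta/d$ with $c>0$ small. At most $\binom{b+j}j+2\le(d/m+4)^j$ atoms are needed.

Replace the blocks one at a time. Call a vector $w$ *good* if $\|w\|_p^p\le d+\Delta$. The exponential moment is preserved, so by Chernoff's bound every intermediate vector is good except with probability $e^{-c'\log^2d}$.

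In one replacement, let $y$ be the current block and $z$ the remaining coordinates. The event that $(z,0)$ is not good contributes at most $2e^{-c'\log^2d}$ to the error.

If $(z,0)$ is good, the section $\{y:a(z,y)\in D\}$ is star-shaped about $0$ and contains the Euclidean ball of radius $d^{-1/p}$. Let $P$ be the degree-$j$ Taylor polynomial of $y\mapsto f(a(z,y))$ at $0$. It has the same expectation under both block laws. On the section, the remainder is at most $CL|y|^{j+1}$ by (1). In particular $|P|\le C$ on the small ball, and so $|P(y)|\le Cd^{j/p}(1+|y|)^j$ everywhere.

Outside the section, $(z,y)$ is not good. By Hölder's inequality, this event contributes at most $d^Ce^{-c''\log^2d}$. Each replacement therefore costs at most
$$CLb^{(j+1)/2}+d^Ce^{-c''\log^2d}.$$
Sum over the $m$ blocks, add (4), and discard the nodes outside $D$.

For $p=\infty$ the coordinates are already independent and all atoms can be taken in the cube, so only the Taylor remainders occur. ∎

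It follows that (C) characterizes the curse for $0<p<1$ too. Sufficiency is Theorem 3. If $dL_j\to0$ along a subsequence for some $j\ge1$, let $d/m\to\infty$ slowly. If $\sqrt d\,L_0\to0$, the rule $f(0)$ suffices.

## 4. Cubature for Lipschitz images of a Gaussian

For a general convex body we have no exact product representation. The nodes must also stay inside the body, and we may use a bound on only one derivative. The next proposition constructs the rule from a suitable Gaussian representation, which Section 5 then supplies.

**Proposition 6.** Fix integers $j\ge1$, $b\ge2$ and a constant $C_1$, and put $\beta=1/(2j+2)$. Let $K\subset\mathbb R^d$ be open and convex, with diameter at most $C_1\sqrt d$. Let $\|\cdot\|$ be the norm with open unit ball $K-K$. Suppose that:

- $A$ is an invertible matrix with $\mathbb E\|A^{-1}G\|\le C_1\log^2d$;
- $\Phi:\mathbb R^d\to\mathbb R^d$ and $A\Phi$ are both $1$-Lipschitz in the Euclidean metric;
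- $\Phi(G)\in K$ almost surely.

Let $0<\eta\le1$ and $d\ge d_0(j,b)$. Then there is a positive rule with at most $\exp(C_j\,d\,b^{-1}\log b)$ nodes in $K$ that approximates $\mathbb Ef(\Phi(G))$ within
$$C(\eta+d^{-\beta}\log^2d)$$
for every $f\in C^j(K)$ with $|f|\le1$ and $\operatorname{Lip}f^{(j)}\le\eta/d$. The constant $C_j$ depends only on $j$, and $C$ depends only on $j,b,C_1$.

*Proof.*

**Step 1: continuity in the norm of $K$.** Let $x,y\in K$ and $s>\|x-y\|$. Write $x-y=s(u-v)$ with $u,v\in K$. Then
$$\frac{x+sv}{1+s}=\frac{y+su}{1+s}.$$
Applying (2) on $[x,v]$ and on $[y,u]$ gives
$$|f(x)-f(y)|\le Cd^{1/2-2\beta}\|x-y\|. \tag{5}$$

**Step 2: smoothing.** Put $\theta=d^{-1/2+\beta}$ and
$$\Psi(x)=\mathbb E\,\Phi(x\cos\theta+G'\sin\theta).$$
Then $\Psi$ takes values in $K$, and both $\Psi$ and $A\Psi$ are $1$-Lipschitz.

If $T$ is a Euclidean contraction, then $TG+(I-TT^{\mathsf T})^{1/2}G'$ is standard Gaussian. Jensen's inequality gives
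$$\mathbb E\|A^{-1}TG\|\le\mathbb E\|A^{-1}G\|\le C_1\log^2d. \tag{6}$$

Following the Maurey–Pisier rotation argument, let $G_s=G\cos s+G'\sin s$. Its derivative $\dot G_s$ is a standard Gaussian vector independent of $G_s$. Since $A\,D\Phi$ is a contraction almost everywhere, (6) yields
$$\mathbb E\|\Phi(G)-\Psi(G)\|\le\int_0^\theta\mathbb E\|D\Phi(G_s)\dot G_s\|\,ds\le C_1\theta\log^2d.$$
By (5),
$$|\mathbb Ef(\Phi(G))-\mathbb Ef(\Psi(G))|\le Cd^{-\beta}\log^2d. \tag{7}$$

Taking $T$ to be a rank-one projection in (6) gives $\|A^{-1}z\|\le C|z|\log^2d$. Together with (5), this gives the crude bound
$$\operatorname{Lip}(f\circ\Psi)\le Cd. \tag{8}$$

**Step 3: polynomials in $\Psi$.** Let $P$ be a polynomial of degree at most $j$ with $|P|\le1$ on $K$. Its polarization
$$\widetilde P(x_1,\dots,x_j)=\frac1{j!}\sum_{\emptyset\ne E\subset\{1,\dots,j\}}(-1)^{j-|E|}|E|^j\,P\Big(\frac1{|E|}\sum_{i\in E}x_i\Big)$$
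is affine in each argument, equals $P$ on the diagonal, and is bounded by $C_j$ on $K^j$. With independent standard Gaussian vectors $G^1,\dots,G^j$, we therefore have
$$u(x):=P(\Psi(x))=\mathbb E\,\widetilde P\big((\Phi(x\cos\theta+G^i\sin\theta))_{i\le j}\big).$$

The mean $\bar G$ of the $G^i$ has covariance $I/j$ and is independent of the differences $G^i-\bar G$. Integrating out these differences and rescaling gives
$$u(x)=\mathbb E\,h\big(\rho x+\sqrt{1-\rho^2}\,G'\big),\qquad |h|\le C_j,\qquad \rho^2=\frac{\cos^2\theta}{\cos^2\theta+j^{-1}\sin^2\theta}.$$
In particular, $1-\rho^2\ge j^{-1}\sin^2\theta$.

Let $u=\sum_{S\subset\{1,\dots,d\}}u_S$ be the orthogonal Hoeffding decomposition for Gaussian measure. The term $u_S$ depends only on the coordinates in $S$. It is a finite combination of partial integrals of $u$, so it is defined pointwise. In the Hermite expansion it consists of the multi-indices with support $S$, all of which have degree at least $|S|$. Thus $\|u_S\|_{L^2}\le\rho^{|S|}\|h_S\|_{L^2}$.

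Fix $t=4(j+1)^2$. Then
$$\sum_S|S|^t\|u_S\|_{L^2}^2\le C\sup_{n\ge0}n^t\rho^{2n}\le Cd^{(1-2\beta)t}.$$
For a set $B$ of coordinates, define
$$w_{P,B}=\sum_{S:\ |S\cap B|>t}u_S.$$
If $B$ is a uniformly random set of a given size at most $q$, then $\mathbb P(|S\cap B|>t)\le(|S|q/d)^t$. Orthogonality and Cauchy–Schwarz now give
$$\mathbb E_B\,\mathbb E_G|w_{P,B}(G)|\le Cq^{t/2}d^{-\beta t}=Cq^{t/2}d^{-2j-2}. \tag{9}$$

**Step 4: the rule.** Let $Q$ be the Gaussian quantile function. For an array of bits $\omega=(\omega_{i\ell})_{i\le d,\ \ell\ge1}$, set
$$\Gamma(\omega)_i=Q\Big(\sum_{\ell\ge1}2^{-\ell}\omega_{i\ell}\Big).$$
For independent fair bits, $\Gamma(\omega)$ is standard Gaussian.

If $U,U'$ are each uniform on $(0,1)$ and $|U-U'|\le2^{-\ell}$, then
$$\mathbb E|Q(U)-Q(U')|^q\le C_q2^{-\ell/4}\qquad(q\ge1). \tag{10}$$
Indeed, $Q'(u)\le C/\min\{u,1-u\}$. So the difference is at most $C2^{-\ell/2}$ when both variables are at distance at least $2^{-\ell/2}$ from $\{0,1\}$. The complementary event has probability at most $4\cdot2^{-\ell/2}$, and Cauchy–Schwarz bounds its contribution.

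Put $M=\lceil12\log_2d\rceil$ and $b_\ell=b\ell^2$. For large $d$ we have $b_M\le d$. For each $\ell\le M$, split $\{1,\dots,d\}$ into at most $2d/b_\ell$ sets of size at most $b_\ell$, and relabel the coordinates by a uniformly random permutation. A *block* consists of the bits $(\omega_{i\ell})_{i\in B}$, where $B$ is one of the sets at level $\ell$. There are at most $2d$ blocks in total.

For each block, choose a probability measure on $\{0,1\}^B$ under which any $t$ or fewer bits are independent and fair. By the Carathéodory–Richter theorem, $(b_\ell+1)^t$ atoms suffice.

Let $\xi$ be an independent array of fair bits. Translate each block measure modulo $2$ by the corresponding bits of $\xi$. This preserves $t$-wise independence. We call the partitions together with $\xi$ the *seed*.

Given the seed, let $\omega^*$ have independent blocks with these translated laws, and let $\omega^*_{i\ell}=\xi_{i\ell}$ for $\ell>M$. Our rule is
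$$f\longmapsto\mathbb E\big[f(\Psi(\Gamma(\omega^*)))\mid\text{seed}\big].$$
It is well defined for almost every seed, it is positive, and its nodes lie in $K$. The logarithm of the number of nodes is at most
$$\sum_{\ell\ge1}\frac{2d}{b\ell^2}\,t\log(b\ell^2+1)\le C_j\,d\,\frac{\log b}b.$$

**Step 5: the error.** Start with independent fair bits. Replace the blocks one at a time, and finally replace all bits with $\ell>M$. After averaging over $\xi$, every intermediate array consists of independent fair bits and is independent of the partitions.

We bound each replacement by a quantity *that does not depend on $f$*, and only then average over the seed. For this purpose, fix an Auerbach basis $(P^\alpha)$ of the polynomials of degree at most $j$ in the supremum norm on $K$. It has at most $(d+1)^j$ elements, each of norm one, and its coefficient functionals have norm one.

Consider a block $B$ at level $\ell$. Denote its bits by $y$ and all other bits by $z$. Put
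$$\psi(y,z)=\Psi(\Gamma(y,z)),\qquad c(z)=2^{-|B|}\sum_y\psi(y,z)\in K.$$
By (1), the Taylor polynomial of $f$ at $c(z)$ is bounded on $K$ by $Cd^{j/2}$. Its coefficients in the basis $(P^\alpha)$ obey the same bound, and they do not depend on $y$.

For fixed $z$, the function $(P^\alpha\circ\Psi-w_{P^\alpha,B})(\Gamma(y,z))$ is a sum of functions of at most $t$ bits of $y$. Its expectation is therefore unchanged by the replacement. Consequently, the change in $\mathbb Ef(\psi)$ is at most the sum of the expectations, before and after the replacement, of
$$\frac\eta d\,|\psi(y,z)-c(z)|^{j+1}+Cd^{j/2}\sum_\alpha|w_{P^\alpha,B}(\Gamma(y,z))|. \tag{11}$$
This expression does not involve $f$.

Now average over the seed, so that $(y,z)$ consists of fair bits. Let $y'$ be an independent copy of $y$. Jensen's inequality, the Lipschitz property of $\Psi$ and (10) give
$$\mathbb E|\psi(y,z)-c(z)|^{j+1}\le\mathbb E|\Gamma(y,z)-\Gamma(y',z)|^{j+1}\le Cb_\ell^{j+1}2^{-\ell/4}.$$
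Summed over all blocks, the first term of (11) thus contributes at most
$$C\eta\sum_{\ell\ge1}b_\ell^{\,j}\,2^{-\ell/4}\le C\eta.$$
By (9), the second term contributes at most
$$Cd\cdot d^{j/2}\cdot d^j\cdot b_M^{t/2}d^{-2j-2}\le C/d.$$

For the final replacement, couple the two arrays so that their first $M$ levels agree. By (8), the error is at most $Cd$ times the expected distance between their images under $\Gamma$. This bound does not involve $f$ either. By (10), its average over the seed is at most $Cd^2\,2^{-M/4}\le C/d$.

Some seed makes the sum of all these bounds at most $C(\eta+1/d)$, and this seed works for all $f$ simultaneously. Adding (7) completes the proof. ∎

## 5. The upper bound in Theorem 1

We use three published results.

**(A) Caffarelli's contraction theorem** [10]. A probability density $e^{-|x|^2/2-V(x)}$, with $V:\mathbb R^d\to(-\infty,\infty]$ convex, is the law of $T(G)$ for some $1$-Lipschitz map $T$.

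**(B) The $\ell$-position** (Lewis, Figiel–Tomczak-Jaegermann, Pisier; see [11, Chapters 2–3]). For every norm on $\mathbb R^d$ there is an invertible matrix $A$ with
$$\mathbb E\|A^{-1}G\|\cdot\mathbb E\sup_{\|x\|\le1}\langle Ax,G\rangle\le Cd\log(d+1),$$
where $C$ is absolute.

**(C′) The McMullen–Vitale inequality** [12]. For bounded nonempty $E\subset\mathbb R^d$,
$$\log\mathbb E\exp\sup_{x\in E}\big(\langle x,G\rangle-|x|^2/2\big)\le\mathbb E\sup_{x\in E}\langle x,G\rangle.$$

The next lemma combines the Gaussian decomposition of Eldan and El Alaoui–Montanari [13] with the soft-covering argument of Wyner and Han–Verdú [14].

**Lemma 7.** Let $\mu$ be a probability measure with covariance $\Sigma$, and let $A$ be a $d\times d$ matrix. Let $\mu_y$ be the probability measure proportional to $e^{-|y-Ax|^2/2}\mu(dx)$. Let $J$ be either
$$\tfrac12\log\det(I+A\Sigma A^{\mathsf T})\qquad\text{or}\qquad\mathbb E\sup_{x\in K}\langle Ax,G\rangle,$$
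where in the second case $K$ is bounded and $\mu(K)=1$. For $0<\delta<1$ and $N=\lceil\delta^{-2}e^{(J+1)/\delta}\rceil$, there are $y_1,\dots,y_N$ with
$$\sup_{|f|\le1}\Big|\int f\,d\mu-\frac1N\sum_{i=1}^N\int f\,d\mu_{y_i}\Big|\le3\delta.$$

*Proof.* Let $X\sim\mu$ be independent of $G$, and put $Y=AX+G$. Let $\varphi$ and $p_Y$ be the densities of $G$ and $Y$. Then
$$r(x,y)=\varphi(y-Ax)/p_Y(y)$$
is the density of $\mu_y$ with respect to $\mu$, and $\mathbb E\,r(x,Y)=1$ for each $x$.

Relative entropy is nonnegative, so every probability density $q$ satisfies
$$\mathbb E\log r(X,Y)\le\mathbb E\log\frac{\varphi(Y-AX)}{q(Y)}.$$
For the first value of $J$, take $q$ Gaussian with the mean and covariance of $Y$. For the second, take $q(y)$ proportional to $\sup_{x\in K}\varphi(y-Ax)$; by (C′) the normalizing integral is at most $e^J$. In both cases $\mathbb E\log r(X,Y)\le J$.

The joint law of $(X,Y)$ has density $r$ with respect to the product of its marginals, and $r\log r\ge-1$. Hence $\mathbb E(\log r(X,Y))_+\le J+1$. With $\Lambda=e^{(J+1)/\delta}$, it follows that $\mathbb P(r(X,Y)>\Lambda)\le\delta$.

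Let $Y_1,\dots,Y_N$ be independent copies of $Y$. Split $r$ into $r\mathbf 1_{r\le\Lambda}$ and $r\mathbf 1_{r>\Lambda}$. For each $x$, the first part has variance at most $\Lambda$. The second part has total mass at most $\delta$. Therefore
$$\mathbb E\int\Big|\frac1N\sum_i r(x,Y_i)-1\Big|\,d\mu(x)\le\sqrt{\Lambda/N}+2\delta\le3\delta.$$
Choose a realization satisfying this bound. ∎

**Completion of the proof of Theorem 1.** Assume $H_d\to0$. By splitting into finitely many subsequences, we may assume that a fixed index $j$ attains the minimum defining $\lambda_d$.

Choose $a_d\ge1$ with $a_d\to\infty$ and $a_d^2H_d\to0$, and dilate the domain and the measure by $a_d\lambda_d$. Since $\log(1+a^2u)\le a^2\log(1+u)$ for $a\ge1$ and $u\ge0$, the new covariance satisfies
$$\log\det(I+\Sigma)=o(d).$$
Put $\eta=a_d^{-(j+1)}\to0$. The rescaled integrands satisfy $\operatorname{Lip}f\le\eta/\sqrt d$ if $j=0$, and $\operatorname{Lip}f^{(j)}\le\eta/d$ if $j\ge1$. We write $D$ for the dilated domain.

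Fix $\delta\in(0,1)$ and apply Lemma 7 with $A=I$ and the first value of $J$. At a cost of $3\delta$, the measure becomes an average of $e^{o(d)}$ measures of the form in (A).

Let $\nu$ be one of them, and let $m\in D$ be its mean. By (A),
$$\int|x-m|^2\,d\nu=\tfrac12\mathbb E|T(G)-T(G')|^2\le d.$$
If $j=0$, the rule $f(m)$ has error at most $\eta$ for $\nu$, and we are done.

Let $j\ge1$. Condition $\nu$ on
$$K=D\cap\{x:|x-m|<\sqrt{d/\delta}\}.$$
Since $\nu(K)\ge1-\delta$, this changes integrals by at most $2\delta$.

Apply (B) to the norm with unit ball $K-K$, and scale $A$ so that the second factor equals $d/\log d$. A translate of $K$ lies in $K-K$, so
$$\mathbb E\sup_{x\in K}\langle Ax,G\rangle\le\frac d{\log d},\qquad\mathbb E\|A^{-1}G\|\le C\log^2d.$$
Apply Lemma 7 again, with this $A$ and the second value of $J$. At a further cost of $3\delta$, the conditioned measure becomes an average of $e^{o(d)}$ measures on $K$ with densities
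$$\exp\big(-\tfrac12\langle(I+A^{\mathsf T}A)x,x\rangle-V(x)\big),\qquad V\text{ convex}.$$

Put $S=(I+A^{\mathsf T}A)^{-1/2}$. By (A), each of these measures is the law of $\Phi(G)$, where $\Phi=S\circ T$ and $T$ is $1$-Lipschitz. Both $S$ and $AS$ are contractions. Hence Proposition 6 applies to each measure, with $C_1$ depending only on $\delta$.

Average the resulting rules. For fixed $\delta$ and $b$, we obtain a positive rule with error at most $8\delta+o(1)$ and at most
$$\exp\Big(o(d)+C_j\,d\,\frac{\log b}b\Big)$$
nodes. Choose $8\delta<\varepsilon$, let $d\to\infty$, and then let $b\to\infty$. This shows that $e^{o(d)}$ nodes suffice for accuracy $\varepsilon$. ∎

**Proof of Corollary 2.** For a convex body of volume one,
$$\frac1{2\pi e}\le(\det\Sigma_d)^{1/d}\le C_0^2.$$
The lower bound holds because Gaussians maximize entropy for a given covariance. The upper bound is the slicing theorem. The hypothesis therefore gives $\operatorname{tr}\Sigma_d=O(d)$. By Jensen's inequality,
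$$\log\big(1+\lambda_d^2(\det\Sigma_d)^{1/d}\big)\le H_d\le\log\big(1+\lambda_d^2\operatorname{tr}\Sigma_d/d\big).$$
Thus $\limsup H_d>0$ if and only if $\limsup\lambda_d>0$, which is condition (C). Each listed example has either scalar covariance or $\operatorname{tr}\Sigma_d=O(d)$, and so satisfies the hypothesis. ∎

## 6. Two remarks

**Ellipsoids.** Consider the volume-one $p$-ellipsoids of [5], $1\le p\le\infty$, with semi-axes proportional to $\sigma_{d,1},\dots,\sigma_{d,d}$, where $\prod_i\sigma_{d,i}=1$. Their covariance is comparable to $\operatorname{diag}(\sigma_{d,i}^2)$. Without any flatness assumption, Theorem 1 shows that the curse holds if and only if
$$\limsup_{d\to\infty}\frac1d\sum_{i=1}^d\log(1+\lambda_d^2\sigma_{d,i}^2)>0.$$

**Convexity cannot be dropped.** Let $\rho\asymp\sqrt d$ be the radius of a ball of volume $2^{-d}$. By comparing volumes, a ball of radius $8\rho$ contains $2^d$ points at mutual distance at least $4\rho$. Let $D$ be the union of the open $\rho$-balls around these points. It has volume one and radius $O(\sqrt d)$.

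Take $k\ge2$ and $L_j=d^{-(j+1)/2}$, so that $H_d\to0$. On each ball containing no node, place a smooth radial bump that is constant on that ball and supported in the concentric ball of radius $2\rho$. A fixed multiple of their sum lies in $F$. Hence $e(n)\ge c_k(1-n2^{-d})$, and the curse holds.

## References

1. A. Hinrichs, E. Novak, M. Ullrich, H. Woźniakowski, The curse of dimensionality for numerical integration of smooth functions II, *J. Complexity* 30 (2014); arXiv:1304.3372.
2. A. Hinrichs, J. Prochno, M. Ullrich, The curse of dimensionality for numerical integration on general domains, *J. Complexity* 50 (2019); arXiv:1804.03957.
3. E. Novak, Optimal algorithms for numerical integration: recent results and open problems, arXiv:2307.06787.
4. E. Novak, E. Sengelen Sevim, Optimal quadrature and the curse of dimensionality for a Veronese class, arXiv:2611.21004.
5. M. Juhos, J. Prochno, Spectral flatness and the volume of intersections of $p$-ellipsoids, *J. Complexity* 70 (2022).
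6. R. Meka, D. Zuckerman, Pseudorandom generators for polynomial threshold functions, *SIAM J. Comput.* 42 (2013).
7. H. Richter, Parameterfreie Abschätzung und Realisierung von Erwartungswerten, *Blätter DGVM* 3 (1957).
8. J.-M. Lasry, P.-L. Lions, A remark on regularization in Hilbert spaces, *Israel J. Math.* 55 (1986).
9. B. Klartag, J. Lehec, Affirmative resolution of Bourgain's slicing problem using Guan's bound, *Geom. Funct. Anal.* 35 (2025).
10. L. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, *Comm. Math. Phys.* 214 (2000).
11. G. Pisier, *The Volume of Convex Bodies and Banach Space Geometry*, Cambridge University Press, 1989.
12. R. Vitale, The Wills functional and Gaussian processes, *Ann. Probab.* 24 (1996).
13. A. El Alaoui, A. Montanari, An information-theoretic view of stochastic localization, *IEEE Trans. Inform. Theory* 68 (2022).
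14. T. S. Han, S. Verdú, Approximation theory of output statistics, *IEEE Trans. Inform. Theory* 39 (1993).
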